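\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}[section]

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\SFN}{\mathrm{SFN}}
\newcommand{\pS}[1]{$(\mathrm{S}_{#1})$}
\newcommand{\pG}[1]{$(\mathrm{G}_{#1})$}
\newcommand{\pC}[1]{$(\mathrm{C}_{#1})$}
\newcommand{\pW}[1]{$(\mathrm{W}_{#1})$}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
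\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ult}{Ult}

\begin{document}

\title{Team games of a fixed size, Geschke maps, and approachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milovich characterized tightly $\ka$-filtered Boolean algebras by Geschke maps,
by commuting families of small subalgebras, and by team games, in each case
using all finite team sizes together. We compare these conditions one team size
at a time. A $(\ka,n)$-Geschke map exists iff there is a club of subalgebras any
$n$ of which generate a $\ka$-subalgebra. For uncountable $\ka$ this is
equivalent to the $(n+1)$-ary strong $\ka$-Freese-Nation property. For
$\ka=\aleph_0$ it is equivalent to winning the game for team size $n$, and it
does not imply even the binary strong Freese-Nation property.

For $\ka=\aleph_1$, the characterization by finite teams turns out to be
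independent of ZFC, relative to a Mahlo cardinal. Under GCH, for any uncountable
regular $\ka$, it holds exactly when approachability holds at cofinality $\ka$,
and it then holds for each team size separately. In ZFC, the single game with
team size $\ka$ characterizes tight $\ka$-filteredness.

We also classify the spaces of clique-free hypergraphs up to homeomorphism and
determine which are dyadic. These results answer three of Milovich's four
questions and the clique case of the remaining one.
\end{abstract}

\maketitle

\subsection*{Outline}
Section~\ref{secresults} introduces four properties depending on a team size,
recalls what is known about them, and states our results.

Section~\ref{secmain} proves the main theorem. Its central step shows that if
enough $n$-tuples of large subalgebras generate $\ka$-subalgebras, then all
$(n+1)$-tuples of traces of suitable elementary submodels commute, however small
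the submodels are.

Section~\ref{secexamples} constructs two kinds of algebras from families of
forbidden finite sets. They show that the hypotheses of the main theorem cannot
be dropped.

Section~\ref{sechyper} treats hypergraph spaces, and
Section~\ref{secquestions} lists what remains open.

\section{Teams, maps, and commuting subalgebras}\label{secresults}

Throughout, $\ka$ is a regular infinite cardinal, $A$ is a Boolean algebra, and
$n$ is a positive integer. Numbered references to \cite{mil} are to its February
2022 revision.

\subsection{Four properties of a team size}

\begin{defn}\
\begin{itemize}
\item $\gen{S}$ denotes the subalgebra generated by $S$. A subalgebra $B$ of $A$
is a \emph{$\ka$-subalgebra}, written $B\leq_\ka A$, if each ideal $B\cap[0,a]$
with $a\in A$ has a cofinal subset of size less than $\ka$.
\item (Geschke \cite{geschke}) $A$ is \emph{tightly $\ka$-filtered} if it is
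generated by a transfinite sequence $\vec x$ such that
$\gen{x_\bt:\bt<\af}\leq_\ka\gen{x_\bt:\bt\leq\af}$ for all $\af$. For $\ka=\om$
this is equivalent to projectivity.
\item Ultrafilters $U_i\in\Ult(A_i)$ of subalgebras $A_i$ of $A$ are
\emph{compatible} if $U_i\cap A_j=U_j\cap A_i$ for all $i,j$. The tuple $\vec A$
\emph{commutes} if the union of any compatible choice of ultrafilters is
centered, that is, extends to an ultrafilter of $A$.
\item A \emph{club} in $[A]^{\leq\ka}$ (in $[A]^{<\ka}$) is a cofinal family
closed under increasing unions of length at most $\ka$ (less than $\ka$).
\end{itemize}
\end{defn}

\begin{defn}[\cite{mil}]
The game $\mc{G}(A,\ka,\tau)$ is played for $\ka$ rounds by teams I and II, each
with players indexed by the nonzero cardinal $\tau$. In round $\af$, player $i$
of I chooses $X_{i,\af}\in[A]^{<\ka}$ including $\bigcup_{\bt<\af}Y_{i,\bt}$, and
player $i$ of II answers with $Y_{i,\af}\in[A]^{<\ka}$ including $X_{i,\af}$. We
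call $\bigcup_{\af<\ka}Y_{i,\af}$ the \emph{yield} of player $i$. Team II wins if
the yields together generate a $\ka$-subalgebra of $A$. An \emph{uncoordinated}
strategy for II is a sequence $(\sigma_i)_{i<\tau}$ of individual strategies,
where $\sigma_i$ sees only the moves of player $i$ of I.
\end{defn}

\begin{defn}
We consider the following properties of $A$ and $\ka$.
\begin{itemize}
\item[\pS{n}] $A$ has the $\ka$-$\SFN_{n+1}$. Here the $\ka$-$\SFN_m$, or
\emph{$m$-ary strong $\ka$-Freese-Nation property}, says that some club in
$[A]^{<\ka}$ consists of subalgebras every $m$-tuple of which commutes.
\item[\pG{\tau}] $A$ has a \emph{$(\ka,\tau)$-Geschke map}: a map
$f\colon A\to[A]^{<\ka}$ such that any $\tau$-sequence of $f$-closed subalgebras
generates a $\ka$-subalgebra.
\item[\pC{\tau}] There is a club $\mc{E}\subset[A]^{\leq\ka}$ such that any
$\tau$-sequence from $\mc{E}$ generates a $\ka$-subalgebra.
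\item[\pW{\tau}] II has an uncoordinated winning strategy for
$\mc{G}(A,\ka,\tau)$.
\end{itemize}
\end{defn}

\subsection{Earlier work}
We will use these results of Milovich.

\begin{thm}[\cite{mil}]\label{known}\
\begin{enumerate}
\item[(a)] \pS{n} implies \pG{n}, and
\pG{\tau}$\,\Rightarrow\,$\pC{\tau}$\,\Rightarrow\,$\pW{\tau}
\textup{(Lemmas 4.18, 4.19, and 1.17)}.
\item[(b)] A tightly $\ka$-filtered algebra satisfies every \pS{n} and every
\pG{\tau} \textup{(Theorem 4.22)}.
\item[(c)] If \pC{n} holds for all $n$ with $\ka^{+n}\leq\card{A}$, then $A$ is
tightly $\ka$-filtered \textup{(Theorem 2.10)}.
\item[(d)] If $(A_0,\ldots,A_n)$ commutes, $B=\gen{A_1\cup\cdots\cup A_n}$,
$a\in A_0$, $b\in B$, and $a\leq b$, then $[a,b]$ meets $A_0\cap B$
\textup{(Lemmas 4.14 and 4.8)}.
\end{enumerate}
\end{thm}

The main theorem of \cite{mil}, Theorem 1.18 there, asserts that $A$ is tightly
$\ka$-filtered iff \pG{n} holds for all $n$ with $\ka^{+n}\leq\card{A}$, iff
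\pW{n} holds for all such $n$, and likewise with all nonzero cardinals as team
sizes. It recovers a Geschke map from strategies only by passing through a tight
filtration, so it needs all these team sizes at once. The same is true of the
later characterization of projectivity by Kania, Kucharski, and Turek
\cite{kkt}, in that it does not address the levels below projectivity.

For $n=1$ more is known. Fuchino, Koppelberg, and Shelah \cite{fks} proved that
\pC{1} is equivalent to the $\ka$-Freese-Nation property, which gives \pG{1}. For
$\ka=\aleph_1$, its equivalence with a pairwise commuting cofinal family of
countable subalgebras is due to \v S\v cepin and to Heindorf and Shapiro
\cite[Ch.~4]{hs}. For $\ka=\om$, Milovich \cite{msfn} showed that \pC{1} does not
imply \pS{1}.

One step of \cite{mil} needs correction. Lemmas 1.7 and 1.17 there claim that the
yields of a strategy contain a club, and deduce \pC{n} from \pW{n}. The claim is
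true for $\ka=\om$ but false for $\ka>\om$. Indeed, in a game on subsets of
$\ka^+$, player II can force the supremum of the yield to have cofinality $\ka$.
We will see that the conclusion can fail as well. Theorem~\ref{known} does not
depend on this step, and neither do the results of \cite{mil} for $\ka=\om$.

A related phenomenon was found by Fuchino and Soukup \cite{fs}. They showed that
a characterization of the $\ka$-Freese-Nation property by special elementary
submodels, proposed in \cite{fks}, holds under weak square principles and can
fail under Chang's Conjecture for $\aleph_\om$. For the team games, the relevant
principle is Shelah's approachability \cite{shelah}.

\begin{defn}
Let $\nu>\ka$ be regular and let $(a_\xi)_{\xi<\nu}$ be a sequence in
$[\nu]^{<\ka}$. An ordinal $\dl<\nu$ of cofinality $\ka$ is \emph{approachable}
if it has a cofinal subset of order type $\ka$ whose proper initial segments all
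lie in $\{a_\xi:\xi<\dl\}$. We write $\AP(\ka,\nu)$ if, for some such sequence,
the non-approachable points of cofinality $\ka$ form a nonstationary set.
\end{defn}

Thus $\AP(\ka,\nu)$ says that $\nu\cap\operatorname{cof}(\ka)$ belongs to the
ideal $I[\nu]$. The statement $\AP(\ka,\mu^+)$ is trivially true if
$\mu^{<\ka}=\mu$, and it follows from $\square_\mu$. On the other hand,
$\AP(\aleph_1,\aleph_2)$ fails in Mitchell's model built from a Mahlo cardinal,
where $2^{\aleph_0}=\aleph_2$; see \cite{gk}. From larger cardinals, GCH is
consistent with the failure of $\AP(\aleph_m,\aleph_{\om+1})$, by \cite{shelah}
for $m=1$ and by \cite{jl} for any given $m\geq1$.

\subsection{The results}

\begin{thm}[Main Theorem]\label{mainthm}
Let $\ka$ be regular and infinite, let $A$ be a Boolean algebra, and let
$1\leq n<\om$.
\begin{enumerate}
\item \pG{n} and \pC{n} are equivalent.
\item If $\ka>\om$, they are equivalent to \pS{n}.
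\item They are equivalent to \pW{n} if $\ka=\om$, or if $\mu^{<\ka}\leq\mu^+$ and
$\AP(\ka,\mu^+)$ hold for every cardinal $\mu$ with $\ka\leq\mu<\card{A}$.
\item $A$ is tightly $\ka$-filtered iff \pW{\ka} holds.
\end{enumerate}
\end{thm}

Parts (1)--(3) refine the main theorem of \cite{mil} to each team size. Part (4)
is a game characterization valid in ZFC. The next theorem shows that (3) needs
approachability and that the team size in (4) cannot be lowered in ZFC.

\begin{thm}[Main Example]\label{mainex}
Suppose that $\om<\ka\leq\mu$, that $\mu^{<\ka}\leq\mu^+$, and that
$\AP(\ka,\mu^+)$ fails. Suppose also that $\mu=\ka$ or $\ka^{<\ka}=\ka$. Then
some Boolean algebra of size $\mu^+$ satisfies \pW{\tau} for all nonzero
$\tau<\ka$ but does not satisfy \pG{1}.
\end{thm}

\begin{cor}\label{exact}
Let $\ka>\om$ and let $\lm$ be a cardinal. Assume GCH, or assume that
$\ka^{<\ka}\leq\ka^+$ and $\lm\leq\ka^{+\om}$. Then the following are equivalent.
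\begin{enumerate}
\item $\AP(\ka,\mu^+)$ holds whenever $\ka\leq\mu<\lm$.
\item For each $n$, the properties \pS{n}, \pG{n}, \pC{n}, and \pW{n} coincide on
algebras of size at most $\lm$.
\item Every algebra of size at most $\lm$ satisfying \pW{n} for all finite $n$ is
tightly $\ka$-filtered.
\end{enumerate}
\end{cor}
\begin{proof}
Either assumption gives $\mu^{<\ka}\leq\mu^+$ for $\ka\leq\mu<\lm$. So (1)
implies (2) by Theorem~\ref{mainthm}, and (2) implies (3) by
Theorem~\ref{known}(c). Suppose that $\AP(\ka,\mu^+)$ fails, where
$\ka\leq\mu<\lm$. Under GCH we have $\ka^{<\ka}=\ka$. Under the other assumption,
$\mu^{<\ka}>\mu$ forces $\mu=\ka$ by Hausdorff's formula. So
Theorem~\ref{mainex} applies, and its algebra refutes (3) by
Theorem~\ref{known}(b).
\end{proof}

In particular, the main theorem of \cite{mil} is true in $L$. In Mitchell's
model, its clause about finite teams is false for $\ka=\aleph_1$ and an algebra
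of size $\aleph_2$.

Part (2) of Theorem~\ref{mainthm} fails for $\ka=\om$ in every possible way.

\begin{thm}\label{spectrum}
Let $\ka=\om$, $1\leq t<\om$, and $1\leq s\leq t+1$. There is a Boolean algebra
of size $\aleph_{t+1}$ that satisfies \pW{n} iff $n\leq t$, and that has the
$\aleph_0$-$\SFN_m$ iff $m\leq s$.
\end{thm}

By Theorem~\ref{known}, no larger $s$ and no smaller algebra is possible.
Question 5.4 of \cite{mil} asks whether \pW{2} implies the $\aleph_0$-$\SFN_3$.
The answer is no, although the corresponding implication from \pC{n} to \pS{n}
holds for all uncountable $\ka$.

Finally, let $X_{\lm,d,r}$ be the compact space of all $\Gamma\subset[\lm]^d$
that include no set $[\xi]^d$ with $\xi\in[\lm]^r$. These spaces provide the main
example of \cite{mil}.

\begin{thm}\label{hyper}
Let $\lm$ be infinite, $2\leq d<r<\om$, and $2\leq d'<r'<\om$.
\begin{enumerate}
\item $X_{\lm,d,r}$ and $X_{\lm,d',r'}$ are homeomorphic iff $(d,r)=(d',r')$ or
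$\lm<\aleph_{\min(d,d')}$.
\item $X_{\lm,d,r}$ is dyadic iff $\lm<\aleph_d$.
\end{enumerate}
\end{thm}

Part (1) answers Question 5.1 of \cite{mil}, which concerns $X_{\om_2,2,3}$ and
$X_{\om_2,2,4}$, and it answers Question 5.2 when a single clique is forbidden.
Part (2) answers both parts of Question 5.3: the clopen algebra of
$X_{\om_3,3,4}$, which satisfies \pW{2} for $\ka=\om$ by
\cite[Thm.~4.28]{mil}, embeds in no free algebra.

\section{Proving the equivalences for a fixed team size}\label{secmain}

\subsection{Elementary submodel techniques}
Let $\theta$ be a sufficiently large regular cardinal, and let $\HH$ be
$(H(\theta),\in)$ expanded by a well-ordering. A \emph{model} is an elementary
submodel of $\HH$. The word \emph{least}, applied to a witness, refers to the
well-ordering. Any intersection of models is a model.

\begin{defn}
A model $M$ is \emph{admissible} if $A,\ka\in M$ and $\ka\cap M$ is transitive.
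It is \emph{full} if moreover $\ka\subset M$.
\end{defn}

Every element of size less than $\ka$ of an admissible model is a subset of that
model. The following lemma is not needed until Section~\ref{secexamples}.

\begin{lem}[{\cite[Lem.~2.7]{mil}}]\label{position}
Let $\rho$ be an infinite cardinal, $1\leq m<\om$, $\lm\geq\rho^{+m}$, and
$x\in H(\theta)$. There are models $M_i\supset\rho\cup\{x\}$ of size $\rho$ and
ordinals $\gm_i<\lm$, for $i<m$, such that $\gm_i\in M_j$ iff $i\neq j$.
\end{lem}

The next two lemmas use standard arguments; compare \cite[\S\S2--3]{fks}.

\begin{lem}\label{chains}
Let $\dl$ be a limit ordinal and $(B_\bt)_{\bt<\dl}$ an increasing chain of
$\ka$-subalgebras of $A$. Its union is a $\ka$-subalgebra if $\cf\dl<\ka$, or if
$\cf\dl>\ka$ and the chain is continuous.
\end{lem}
\begin{proof}
The first case follows from the regularity of $\ka$. In the second, fix $a\in A$
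and put $I_\bt=B_\bt\cap[0,a]$. It suffices to show that some $I_\bt$ is cofinal
in $\bigcup_{\bt<\dl}I_\bt$. Otherwise, choose increasing $\bt_i$ for $i<\ka$
with $I_{\bt_i}$ not cofinal in $I_{\bt_{i+1}}$. Then $\bt=\sup_i\bt_i<\dl$, and
$I_\bt$ has no cofinal subset of size less than $\ka$, a contradiction.
\end{proof}

\begin{lem}\label{traces}
If $\mc{E}$ witnesses \pC{n} and $N_0,\ldots,N_{n-1}$ are full models containing
$\mc{E}$, then $B=\gen{A\cap\bigcup_iN_i}$ is a $\ka$-subalgebra of $A$.
\end{lem}
\begin{proof}
Fix $a\in A$ and let $I=B\cap[0,a]$. Take a full model $N$ of size $\ka$ that
contains $a$, $\mc{E}$, and each $A\cap N_i$, and such that every member of
$[N]^{<\ka}$ is included in a member of $N\cap[N]^{<\ka}$. The last condition is
automatic for $\ka=\om$. For $\ka>\om$, it holds for the union of an increasing
$\ka$-chain of models of size less than $\ka$, each belonging to the next.

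Each $N_i\cap N$ is a full model of size $\ka$ containing $\mc{E}$, so
$A\cap N_i\cap N\in\mc{E}$. By elementarity these sets generate $B\cap N$. Hence
$I\cap N$ has a cofinal subset of size less than $\ka$, and we may enlarge it to
some $T\in N\cap[I]^{<\ka}$. By elementarity, $T$ is cofinal in $I$.
\end{proof}

\begin{lem}\label{step}
Let $\vec P$ be a finite, possibly empty, commuting tuple of subalgebras that
generates a $\ka$-subalgebra $B$ of $A$. If $M$ is admissible and $\vec P\in M$,
then $(\vec P,A\cap M)$ commutes.
\end{lem}
\begin{proof}
Let $V_j\in\Ult(P_j)$ and $U\in\Ult(A\cap M)$ be compatible, and extend
$\bigcup_jV_j$ to $V\in\Ult(B)$. Suppose that $a\in U$, $b\in V$, and
$a\wedge b=0$. The ideal $B\cap[0,-a]$ has a cofinal subset that has size less
than $\ka$ and belongs to $M$, hence is a subset of $M$. After increasing $b$, we
may therefore assume $b\in M$. Then $b\in\gen{\bigcup_jP_j\cap M}$ by
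elementarity. The ultrafilters $U$ and $V$ agree on that algebra, so $b\in U$,
which is absurd.
\end{proof}

\subsection{Half of the main theorem}
Both clubs and strategies will be converted into the following structure.

\begin{defn}
A family $\mc{K}$ of subalgebras of $A$ is an \emph{$n$-scaffold} if:
\begin{itemize}
\item[(K1)] any $n$ members of $\mc{K}$, not necessarily distinct, generate a
$\ka$-subalgebra;
\item[(K2)] for each $H\subset A$ with $\card{H}>\ka$ and each $x\in H(\theta)$,
there is an increasing continuous chain of full models $N_\bt$ covering $H$, with
$x\in N_\bt$, $\card{N_\bt}<\card{H}$, and $A\cap N_\bt\in\mc{K}$ for all $\bt$.
\end{itemize}
\end{defn}

The next proof descends through iterated filtrations, as do the Davies tree
arguments of \cite{msfn,mil}. The new point is a count. We add a member of a
filtration to the tuple only at a step where at least one of the given models
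drops out. So the tuple never has more than $n+1$ entries.

\begin{thm}\label{commute}
If $\mc{K}$ is an $n$-scaffold and $M_0,\ldots,M_n$ are admissible models
containing $\mc{K}$, then $(A\cap M_i)_{i\leq n}$ commutes.
\end{thm}
\begin{proof}
We prove the following by induction on $\card{H}$. The theorem is the case $k=0$,
$T=n+1$, $H=A$.
\begin{quote}
Let $\vec P\in\mc{K}^k$ commute, let $\varnothing\neq T\subset n+1$ with
$k+\card{T}\leq n+1$, and let $H\subset A$. Assume $\vec P,H\in M_i$ for all
$i\in T$. If the ultrafilters $V_j\in\Ult(P_j)$ for $j<k$ and
$U_i\in\Ult(A\cap M_i)$ for $i\in T$ are compatible, then
\[G(H)=\bigcup_{j<k}V_j\cup\bigcup_{i\in T}(U_i\cap H)\]
is centered.
\end{quote}
Since $k\leq n$, the tuple $\vec P$ generates a $\ka$-subalgebra by (K1). So
Lemma~\ref{step} applies to it. The case $H=\varnothing$ is trivial.

Suppose $0<\card{H}\leq\ka$. The least surjection $g\colon\ka\to H$ belongs to
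$M_i$ for each $i\in T$, and $H\cap M_i=g[\ka\cap M_i]$. Choose $l\in T$ with
$\ka\cap M_l$ largest. By compatibility, $U_i\cap H\subset U_l$ for all $i\in T$.
Now apply Lemma~\ref{step} to $M_l$.

Suppose $\card{H}>\ka$. By (K2) and Lemma~\ref{step}, there is an increasing
continuous chain of algebras $H_\bt\in\mc{K}$ covering $H$ such that
$\card{H_\bt}<\card{H}$ and $(\vec P,H_\bt)$ commutes for all $\bt$. Take the
least such chain, which belongs to $M_i$ for each $i\in T$. It suffices to show
that every $G(H_\bt)$ is centered, and we do so by induction on $\bt$. For
$\bt=0$ this is the main induction hypothesis, and limit stages are immediate.

Assume that $G(H_\bt)$ is centered, and let $S=\{i\in T:\bt\in M_i\}$. The
ordinal $\bt$ is definable from the chain and any element of
$H_{\bt+1}\setminus H_\bt$. Hence
\[U_i\cap H_{\bt+1}=U_i\cap H_\bt\quad\text{for }i\in T\setminus S.\]
If $S=\varnothing$, then $G(H_{\bt+1})=G(H_\bt)$. If $S=T$, then the main
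induction hypothesis applies directly to $H_{\bt+1}$.

In the remaining case, extend $G(H_\bt)$ to $V\in\Ult(A)$, and put $P_k=H_\bt$
and $V_k=V\cap H_\bt$. Then $V_k$ is compatible with each $V_j$ because
$V_j\subset V$, and with each $U_i$ because $U_i\cap H_\bt\subset V$. The tuple
$(P_j)_{j\leq k}$ commutes. It belongs to $M_i$ for $i\in S$, as does
$H_{\bt+1}$. Finally, $(k+1)+\card{S}\leq n+1$. By the main induction hypothesis,
\[\bigcup_{j\leq k}V_j\cup\bigcup_{i\in S}(U_i\cap H_{\bt+1})\]
is centered. This set includes $G(H_{\bt+1})$, since $U_i\cap H_{\bt+1}\subset V_k$
for $i\in T\setminus S$.
\end{proof}

\begin{cor}\label{scaffoldsfn}
If $\ka>\om$ and $A$ has an $n$-scaffold $\mc{K}$, then \pS{n} holds.
\end{cor}
\begin{proof}
For $B\in[A]^{<\ka}$, let $M(B)$ be the intersection of all admissible models
including $B\cup\{\mc{K}\}$. It is admissible, and it has size less than $\ka$
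because $\ka$ is regular and uncountable. The sets $B$ with $B=A\cap M(B)$ form a
club in $[A]^{<\ka}$. Apply Theorem~\ref{commute}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(1) and (2)]
By Theorem~\ref{known}(a), it suffices to derive \pS{n} from \pC{n} when
$\ka>\om$, and \pG{n} from \pC{n} when $\ka=\om$. Let $\mc{E}$ witness \pC{n}.

Suppose $\ka>\om$. The algebras $A\cap N$, for $N$ a full model containing
$\mc{E}$, satisfy (K1) by Lemma~\ref{traces} and (K2) by the L\"owenheim-Skolem
theorem. Corollary~\ref{scaffoldsfn} gives \pS{n}.

Suppose $\ka=\om$. We may assume that $A$ is infinite. Using the Skolem terms of
$\HH$, fix finitary operations $h_j$ on $A$, for $j<\om$, such that every
subalgebra closed under all of them is $A\cap N$ for some model $N$ containing
$A$ and $\mc{E}$. By Lemma~\ref{traces}, it suffices to find
$f\colon A\to[A]^{<\om}$ such that $f$-closed subalgebras are closed under every
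$h_j$.

Regard $A$ as a vector space over the two-element field, with symmetric
difference as addition. Fix a basis $E$ and distinct $e_0,e_1,\ldots\in E$. Let
$\supp(a)$ be the finite subset of $E$ with sum $a$. If $\card{\supp(a)}=m$, let
$f(a)$ consist of the members of $\supp(a)$, the elements $e_0,\ldots,e_m$, and
all values of $h_0,\ldots,h_m$ at tuples from the span of $\supp(a)$. This set is
finite.

Let $B$ be an $f$-closed subalgebra. Since $e_m\in f(e_0+\cdots+e_{m-1})$ and
$e_0\in f(0)$, the set $B\cap E$ is infinite. Given $j$ and a tuple $\vec b$ from
$B$, choose a finite subset of $B\cap E$ that has size at least $j$ and includes
the supports of the entries of $\vec b$. Its sum $a$ lies in $B$, and
$h_j(\vec b)\in f(a)\subset B$.
\end{proof}

\subsection{The other half of the main theorem}
Fix an uncoordinated winning strategy $\sigma=(\sigma_i)_{i<n}$ for
$\mc{G}(A,\ka,n)$.

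\begin{defn}
Let $B$ be a subalgebra of $A$.
\begin{itemize}
\item $B$ is \emph{$\sigma$-closed} if, for each $i$, the strategy $\sigma_i$
answers with a subset of $B$ whenever all the opposing player's moves so far are
subsets of $B$.
\item $B$ is \emph{attainable} if, for each $i$, it is the yield of some play
following $\sigma_i$.
\end{itemize}
\end{defn}

An increasing union of length $\ka$ of $\sigma$-closed subalgebras is
$\sigma$-closed. Each $Z\subset A$ is included in a smallest $\sigma$-closed
subalgebra $\cl(Z)$, and $\card{\cl(Z)}\leq(\card{Z}+\ka)^{<\ka}$.

\begin{lem}\label{play}
If each of $B_0,\ldots,B_{n-1}$ is $\sigma$-closed or attainable, then
$B=\gen{\bigcup_iB_i}$ is a $\ka$-subalgebra of $A$.
\end{lem}
\begin{proof}
Suppose that $I=B\cap[0,a]$ has no cofinal subset of size less than $\ka$. Team I
plays against $\sigma$, keeping the moves in coordinate $i$ inside $B_i$.

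Before round $\af$, the previous moves generate a subalgebra $D_\af$ of $B$ of
size less than $\ka$. Choose $t_\af\in I$ below no member of $I\cap D_\af$, and
finite sets $T_{i,\af}\subset B_i$ with $t_\af\in\gen{\bigcup_iT_{i,\af}}$. If
$B_i$ is attainable, player $i$ of I follows a fixed play with yield $B_i$.
Otherwise that player plays $T_{i,\af}\cup\bigcup_{\bt<\af}Y_{i,\bt}$.

The yields generate $D=\bigcup_{\af<\ka}D_\af$, which contains every $t_\af$.
Since $\sigma$ wins, $D\cap I=D\cap[0,a]$ has a cofinal subset of size less than
$\ka$. That subset lies in some $D_\af$, contrary to the choice of $t_\af$.
\end{proof}

\begin{lem}\label{gamescaffold}
Suppose that $\ka>\om$, and that $\mu^{<\ka}\leq\mu^+$ and $\AP(\ka,\mu^+)$ hold
whenever $\ka\leq\mu<\card{A}$. Then $A$ has an $n$-scaffold.
\end{lem}
\begin{proof}
Let $\mc{K}$ be the smallest family that contains the $\sigma$-closed and the
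attainable subalgebras and is closed under unions of increasing chains of the two
kinds in Lemma~\ref{chains}. Starting from Lemma~\ref{play} and applying
Lemma~\ref{chains} in one coordinate at a time, we obtain (K1). For (K2), fix $x$
and $H$, and let $\nu=\card{H}>\ka$.

\emph{Case 1: $\rho^{<\ka}<\nu$ for all $\rho<\nu$.} Cover $H$ by an increasing
continuous chain $(N_\bt)_{\bt<\cf\nu}$ of full models of size less than $\nu$
that contain $x$ and $\sigma$. By the case assumption, we can make $N_0$ and each
$N_{\bt+1}$ closed under sequences of length less than $\ka$. Their traces on $A$
are then $\sigma$-closed, and so are the traces at limits of cofinality $\ka$.
The remaining traces lie in $\mc{K}$ by induction.

\emph{Case 2: otherwise.} Then $\nu=\mu^+=\mu^{<\ka}$ for some $\mu\geq\ka$. If
$\mu>\ka$, then $\rho^{<\ka}\leq\rho^+\leq\mu$ for $\ka\leq\rho<\mu$. In that
event $\mu^{<\ka}>\mu$ forces $\cf\mu<\ka$. Then $\mu$ is a limit cardinal, and
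$\rho^{<\ka}<\mu$ for all $\rho<\mu$.

Let $\vec a$ witness $\AP(\ka,\nu)$. Cover $H$ by an increasing continuous chain
$(N_\bt)_{\bt<\nu}$ of full models of size $\mu$, with
$\mu\cup\{\mu,x,\sigma,\vec a\}\subset N_0$ and
$(N_\af)_{\af\leq\bt}\in N_{\bt+1}$. Let $e_\bt$ be the least surjection from
$\mu$ onto $A\cap N_\bt$. Choose a club $E\subset\nu$ of ordinals $\dl$ with
$N_\dl\cap\nu=\dl$, such that its points of cofinality $\ka$ are approachable.

It suffices to show that $A\cap N_\dl\in\mc{K}$ for every $\dl\in E$ of
cofinality $\ka$. Indeed, the same then holds on the closure of the set of these
$\dl$, by induction, and we can restrict the chain to that club.

Fix such a $\dl$, and let $(\gm_\af)_{\af<\ka}$ enumerate a set witnessing its
approachability. Then $(e_{\gm_\bt})_{\bt<\af}\in N_\dl$ for every $\af<\ka$.

If $\mu=\ka$, let player $i$ of I play
\[\bigcup_{\bt<\af}Y_{i,\bt}\cup\{e_{\gm_\bt}(\xi):\bt,\xi<\af\}\]
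in round $\af$. The answer $Y_{i,\af}$ is definable from $\sigma_i$ and
$(e_{\gm_\bt})_{\bt<\af}$, so it is an element, and hence a subset, of $N_\dl$.
The yield is therefore $A\cap N_\dl$, which is thus attainable.

If $\mu>\ka$, let $(\mu_l)_{l<\cf\mu}$ be an increasing sequence of cardinals
above $\ka$ with supremum $\mu$, and put
\[K_{\af,l}=\cl\Bigl(\,\bigcup_{\bt<\af}e_{\gm_\bt}[\mu_l]\Bigr).\]
This algebra belongs to $N_\dl$ and has size less than $\mu$, so it is a subset
of $N_\dl$. Each $K_l=\bigcup_{\af<\ka}K_{\af,l}$ is $\sigma$-closed. The $K_l$
form an increasing chain of length $\cf\mu<\ka$ with union $A\cap N_\dl$. So
$A\cap N_\dl\in\mc{K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(3)]
Assume \pW{n}. If $\ka=\om$, the countable $\sigma$-closed subalgebras form a
club, which witnesses \pC{n} by Lemma~\ref{play}. If $\ka>\om$, then
Lemma~\ref{gamescaffold} and Corollary~\ref{scaffoldsfn} give \pS{n}. The other
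implications follow from part (1) and Theorem~\ref{known}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(4)]
A tightly $\ka$-filtered algebra satisfies \pW{\ka} by Theorem~\ref{known}(a,b).
Conversely, let $(\sigma_i)_{i<\ka}$ witness \pW{\ka}. Let $\mc{D}$ consist of
the subsets of $A$ that, for every $i<\ka$, are the yield of some play following
$\sigma_i$.

Given $\{z_\af:\af<\ka\}\subset A$, let player $i$ of I play
\[\{z_\bt:\bt<\af\}\cup\bigcup_{\bt<\af}Y_{i,\bt}\cup\bigcup_{j,\bt<\af}Y_{j,\bt}\]
in round $\af$. Then all $\ka$ yields are equal and contain every $z_\af$. So
$\mc{D}$ is cofinal in $[A]^{\leq\ka}$. Therefore the sets $\bigcup_{i<\ka}D_i$
with all $D_i\in\mc{D}$ form a club $\mc{E}$ that is closed under finite unions.
Each such set generates a $\ka$-subalgebra, because team I can arrange for player
$i$ to have yield $D_i$ for all $i$ simultaneously. Thus $\mc{E}$ witnesses every
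\pC{n}, and Theorem~\ref{known}(c) applies.
\end{proof}

\section{Algebras defined by forbidden sets}\label{secexamples}

\subsection{Projections and commuting tuples}
Let $V$ be a set and $\mc{F}$ a family of finite subsets of $V$, called
\emph{forbidden}, each with at least two elements. Let $X\subset\mc{P}(V)$ be the
compact space of sets that include no forbidden set, and let $C$ be its clopen
algebra. We identify $v\in V$ with $\{\Gamma\in X:v\in\Gamma\}$; distinct $v$
give distinct elements of $C$. For $W,P\subset V$, put $C(W)=\gen{W}$ and
\[\mc{F}(W,P)=\{F\in\mc{F}:F\subset W\cup P,\ F\not\subset W\}.\]
Part (3) below abstracts the proof of \cite[Lem.~4.26]{mil}.

\begin{lem}\label{forbid}\
\begin{enumerate}
\item Let $P,Q\subset V$ be finite and
$c=\bigwedge P\wedge\bigwedge_{v\in Q}-v\neq0$. The filter
$\{b\in C(W):b\geq c\}$ is generated by the elements $v$ for $v\in P\cap W$, the
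elements $-v$ for $v\in Q\cap W$, and the elements $-\bigwedge(F\setminus P)$ for
$F\in\mc{F}(W,P)$.
\item If $\card{\mc{F}(W,P)}<\ka$ for all finite $P$, then $C(W)\leq_\ka C$.
\item If each forbidden subset of $\bigcup_{i<m}W_i$ is a subset of some $W_i$,
then $(C(W_i))_{i<m}$ commutes.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The listed elements belong to the filter. If $\Gamma\in X$ lies in all of
them, then $(\Gamma\cap W)\cup P$ includes no forbidden set, lies in $c$, and
agrees with $\Gamma$ on $W$. So $\Gamma$ lies in every member of the filter. Now
use compactness.

(2) Each element of $C$ is a finite join of elements as in (1). So the filter of
$C(W)$ above it has fewer than $\ka$ generators. Take complements.

(3) Compatible ultrafilters $U_i$ give sets $\Gamma_i=W_i\cap U_i\in X$ with
$\Gamma_i\cap W_j=\Gamma_j\cap W_i$. Their union $\Gamma$ has
$\Gamma\cap W_i=\Gamma_i$, so it includes no forbidden set. The ultrafilter of
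the point $\Gamma$ extends every $U_i$.
\end{proof}

\subsection{The main example}
The link between games of length $\ka$ on ordinals and the ideal $I[\nu]$ is
known; see \cite{hhr}. Ladder systems with small intersections, living on bad
points of a successor of a singular cardinal, appear in \cite{hjs}. We use both
ideas.

\begin{proof}[Proof of Theorem~\ref{mainex}]
Let $\nu=\mu^+$ and enumerate $[\nu]^{<\ka}$ as $(a_\xi)_{\xi<\nu}$. For each
$\dl<\nu$ of cofinality $\ka$, fix a cofinal $L_\dl\subset\dl$ of order type
$\ka$. The set $S$ of non-approachable points of cofinality $\ka$ is stationary.
If $\ka^{<\ka}=\ka$, then we intersect $S$ with a club so that
\begin{equation}\label{ladders}
[L_\varepsilon]^{<\ka}\subset\{a_\xi:\xi<\dl\}
\quad\text{whenever $\dl\in S$, $\varepsilon<\dl$, and $\cf\varepsilon=\ka$.}
\end{equation}

Let $V$ consist of distinct symbols $g_\af$ for $\af<\nu$ and $x_\dl$ for
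$\dl\in S$. Forbid the pairs $\{g_\af,x_\dl\}$ with $\af\in L_\dl$. The resulting
algebra $C$ has size $\nu$. For $Z\subset\nu$, put
\[W(Z)=\{g_\af:\af\in Z\}\cup\{x_\dl:\dl\in S\cap Z\},\qquad C_Z=C(W(Z)).\]

\emph{\pG{1} fails.} Given $f\colon C\to[C]^{<\ka}$, the algebra $C_\dl$ is
$f$-closed for club many $\dl<\nu$, hence for some $\dl\in S$. By
Lemma~\ref{forbid}(1), the filter of $C_\dl$ above $x_\dl$ is generated by the
elements $-g_\af$ with $\af\in L_\dl$. None of these generators is redundant, as
the points $\{g_\af\}$ show. So the filter needs $\ka$ generators, and
$C_\dl\not\leq_\ka C$.

\emph{\pW{\tau} holds for $0<\tau<\ka$.} Call $Z\subset\nu$ \emph{saturated} if
$L_\dl\subset Z$ for all $\dl\in S\cap Z$, and $\card{L_\dl\cap Z}<\ka$ for all
$\dl\in S\setminus Z$. A union of fewer than $\ka$ saturated sets is saturated.
If $Z$ is saturated, then $C_Z\leq_\ka C$ by Lemma~\ref{forbid}(2). So it
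suffices to show that one player of II, acting alone, can make the yield $C_Z$
for some saturated $Z$.

In round $\af$, the player privately chooses $Z_\af\in[\nu]^{\leq\ka}$, including
all earlier $Z_\bt$, with $X_\af\subset C_{Z_\af}$. The player fixes a surjection
$h_\af\colon\ka\to C_{Z_\af}$ and plays
$X_\af\cup\{h_\bt(\xi):\bt,\xi\leq\af\}$. The yield is then $C_Z$, where
$Z=\bigcup_{\af<\ka}Z_\af$. We impose one further requirement on $Z_\af$,
according to the case.

Suppose $\mu=\ka$. Let $Z_\af$ be an ordinal, larger than all earlier $Z_\bt$ and
so large that $\{Z_\bt:\bt<\af\}=a_\xi$ for some $\xi<Z_\af$. Then $Z$ is an
approachable ordinal, so $Z\notin S$. Every ordinal outside $S$ is saturated.

Suppose $\ka^{<\ka}=\ka$. For $t\in[\nu]^{<\ka}$, let $m(t)$ be the smallest
$\varepsilon$ with $t\subset L_\varepsilon$, if there is one. For each $\bt<\af$,
require that $Z_\af$ include $L_\dl$ for all $\dl\in S\cap Z_\bt$, and that it
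contain $m(t)$ for all $t\in[Z_\bt]^{<\ka}$ at which $m$ is defined. Then
$L_\dl\subset Z$ for $\dl\in S\cap Z$, and $Z$ is closed under $m$.

Now let $\dl\in S$ and $\card{L_\dl\cap Z}=\ka$. Since $\dl$ is not approachable,
some proper initial segment $t$ of $L_\dl\cap Z$ is not in $\{a_\xi:\xi<\dl\}$.
By \eqref{ladders}, no $L_\varepsilon$ with $\varepsilon<\dl$ includes $t$. Hence
$\dl=m(t)\in Z$. So $Z$ is saturated.
\end{proof}

\subsection{Finite commuting subalgebras}
In this subsection $\ka=\om$. As in \cite{msfn}, the obstruction to a commuting
family will be a finite set that has infinite closure under Boolean operations
and projections to elementary submodels.

\begin{proof}[Proof of Theorem~\ref{spectrum}]
The properties \pW{n} and \pC{n} are equivalent and weaken as $n$ decreases. The
$\aleph_0$-$\SFN_m$ weakens as $m$ decreases. Let $\lm=\om_{t+1}$.

For $s=t+1$, take the clopen algebra of $X_{\lm,t+1,t+2}$. It has the
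$\aleph_0$-$\SFN_{t+1}$ by \cite[Lem.~4.26]{mil} and fails \pC{t+1} by
\cite[Thm.~2.13]{mil}. Theorem~\ref{known}(a) gives the rest.

Now let $s\leq t$. Let $V$ consist of distinct symbols $u(x,k)$ for $x\in[\lm]^t$
and $k<\om$, and $b(e,I)$ for $e\in[\lm]^{t+1}$ and $I\in[e]^s$. Forbid the sets
\[F(e,I,k)=\{b(e,I)\}\cup\{u(e\setminus\{\af\},k+1):\af\in I\}
\cup\{u(e\setminus\{\af\},k):\af\in e\setminus I\}.\]
For $L\subset\lm$ and $m\leq\om$, let $V(L,m)$ consist of the $b(e,I)$ with
$e\subset L$ and the $u(x,k)$ with $x\subset L$ and $k<m$. Call the $t$-element
subsets of $e$ its \emph{faces}. Any two distinct faces cover $e$.

\emph{\pC{t} holds.} The algebras $C(V(L,\om))$, for $L$ countably infinite, form
a club. Let $W=\bigcup_{i<t}V(L_i,\om)$, let $P$ be finite, and suppose
$F(e,I,k)\in\mc{F}(W,P)$. No $L_i$ includes $e$, so $b(e,I)\in P$. Each $L_i$
includes at most one of the $t+1$ faces of $e$, so some $u(x,k)$ or $u(x,k+1)$ is
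in $P$. Thus $\mc{F}(W,P)$ is finite, and Lemma~\ref{forbid}(2) applies.

\emph{The $\aleph_0$-$\SFN_s$ holds.} The algebras $C(V(L,m))$, for $L$ and $m$
finite, form a cofinal family of finite subalgebras. Suppose
$F(e,I,k)\subset\bigcup_{j<s}V(L_j,m_j)$. Two of the $s+1$ elements $b(e,I)$ and
$u(e\setminus\{\af\},k+1)$, for $\af\in I$, lie in the same $V(L_j,m_j)$. Then
$e\subset L_j$ and $k+1<m_j$, so $F(e,I,k)\subset V(L_j,m_j)$. Now apply
Lemma~\ref{forbid}(3).

\emph{The $\aleph_0$-$\SFN_{s+1}$ fails.} Suppose that $\mc{Z}$ witnesses it. By
Lemma~\ref{position}, take countable models $M_i$ containing $\mc{Z}$ and the
indexing of $V$, and $\gm_i<\lm$, for $i\leq t$, with $\gm_i\in M_j$ iff
$i\neq j$. Put
\[e=\{\gm_i:i\leq t\},\qquad x_i=e\setminus\{\gm_i\},\qquad
W_i=V(\lm\cap M_i,\om).\]
Then $C\cap M_i=C(W_i)$, and $u(x_j,k)\in W_i$ iff $j=i$. For $J\subset t+1$, let
$W_J=\bigcup_{j\in J}W_j$. If $W_J$ contains the $b$-symbol of a forbidden set,
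then it includes that set. So every member of $\mc{F}(W_J,P)$ has its $b$-symbol
in $P$.

Choose $Z\in\mc{Z}$ containing $b(e,I)$ for all $I\in[e]^s$ and $u(x_i,0)$ for
all $i\leq t$. We claim:
\begin{equation}\label{proj}
\text{if $1\leq\card{J}\leq s$, $c\in Z$, and
$c'=\min\{b\in C(W_J):b\geq c\}$, then $c'\in Z$.}
\end{equation}
Indeed, by elementarity, $c'\in\gen{\bigcup_{j\in J}Z_j}$ for some
$Z_j\in\mc{Z}\cap M_j$, and $Z_j\subset C(W_j)$. By Theorem~\ref{known}(d), the
interval $[c,c']$ meets $Z\cap C(W_J)$, necessarily at $c'$.

Suppose that $u(x_j,k)\in Z$ for all $j\leq t$. Given $i\leq t$, choose
$J\subset t+1$ of size $s$ with $i\in J$. Let $I=\{\gm_j:j\in J\}$ and
\[P=\{b(e,I)\}\cup\{u(x_j,k):j\notin J\}.\]
Since $s\leq t$, some $j$ lies outside $J$, and therefore
$\mc{F}(W_J,P)=\{F(e,I,k)\}$. Apply Lemma~\ref{forbid}(1) and \eqref{proj} to
$\bigwedge P\in Z$, and take the complement. We obtain
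\[\bigwedge_{j\in J}u(x_j,k+1)\in Z.\]
By Lemma~\ref{forbid}(1), the smallest member of $C(W_i)$ above this element is
$u(x_i,k+1)$. So $u(x_i,k+1)\in Z$ by \eqref{proj}. By induction $Z$ contains
every $u(x_i,k)$, which is impossible because $Z$ is finite.

Finally, \pW{t+1} fails. Otherwise \pC{n} would hold for all $n\leq t+1$, and
Theorem~\ref{known}(c,b) would give the $\aleph_0$-$\SFN_{s+1}$.
\end{proof}

\section{Hypergraph spaces}\label{sechyper}

The space $X_{\lm,d,r}$ is of the kind considered in Section~\ref{secexamples},
with $V=[\lm]^d$. Milovich proved that, for $d\geq2$ and $\lm<\aleph_d$, it is
homeomorphic to $2^\lm$ \cite[Thm.~4.27]{mil}. He also proved that it is not
homeomorphic to $X_{\lm,d',r'}$ when $d<d'$ and $\lm\geq\aleph_d$
\cite[Thm.~4.28, with $\ka=\om$]{mil}. So the two lemmas below complete the proof
of Theorem~\ref{hyper}.

\subsection{Recovering the clique size}

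\begin{lem}
If $2\leq d<r<r'<\om$ and $\lm\geq\aleph_d$, then $X'=X_{\lm,d,r'}$ is not a
retract of $X=X_{\lm,d,r}$.
\end{lem}
\begin{proof}
Suppose that $\varphi\colon X'\to X$ and $\psi\colon X\to X'$ are continuous and
that $\psi\circ\varphi$ is the identity. By Lemma~\ref{position}, take models
$M_i\supset\om_1\cup\{\varphi,\psi\}$ and $\gm_i<\lm$, for $i<d-1$, with
$\gm_i\in M_j$ iff $i\neq j$. Let $W=\bigcup_i[\lm\cap M_i]^d$. A coordinate of
$\varphi$ or $\psi$ indexed in $M_i$ depends on finitely many coordinates, which
can be found in $M_i$. So both maps preserve agreement on $W$.

For $v<\om_1$, let $e_v=\{\gm_0,\ldots,\gm_{d-2},v\}$, and note that
$e_v\notin W$. By continuity, choose finite sets $s_v\subset\lm$ and
$s'_v\subset\lm$, with $e_v\subset s'_v$, such that, writing
$F_v=\varphi(\{e_v\})\cap[s_v]^d$,
\begin{itemize}
\item if $\Delta\in X$ and $\Delta\cap[s_v]^d=F_v$, then $e_v\in\psi(\Delta)$;
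\item if $\Gamma\in X'$ and $\Gamma\cap[s'_v]^d=\{e_v\}$, then
$\varphi(\Gamma)\cap[s_v]^d=F_v$.
\end{itemize}
Apply the $\Delta$-system lemma to both families, and discard those $v$ that lie
in the root of the second. We obtain $T\subset\om_1$ of size $r'-d+1\geq3$ such
that $(s_v)_{v\in T}$ is a $\Delta$-system with some root $R$, and
$w\notin s'_v$ for distinct $v,w\in T$.

Let $\eta=\{\gm_0,\ldots,\gm_{d-2}\}\cup T$, so that $\card{\eta}=r'$. Every
member of $[\eta]^d$ other than the $e_v$ omits some $\gm_i$, and hence lies in
$W$. For $w\in T$, put
\[\Gamma_w=[\eta]^d\setminus\{e_w\}\in X',\qquad\Delta_w=\varphi(\Gamma_w).\]
The $\Gamma_w$ agree on $W$, so the $\Delta_w$ have a common intersection $D$
with $W$. Also $\Delta_w\cap[s_v]^d=F_v$ for $v\in T\setminus\{w\}$. Since
$\card{T}\geq3$, any two of the sets $D$ and $F_v$, for $v\in T$, are thus
restrictions of a single $\Delta_w$. Consequently
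$\Delta=D\cup\bigcup_{v\in T}F_v$ satisfies $\Delta\cap W=D$ and
$\Delta\cap[s_v]^d=F_v$ for all $v\in T$.

If $\Delta$ were in $X$, then $\psi(\Delta)$ would contain each $e_v$ for
$v\in T$ and would agree on $W$ with $\psi(\Delta_w)=\Gamma_w$. It would then
include $[\eta]^d$, which is impossible. So $[\xi]^d\subset\Delta$ for some
$\xi\in[\lm]^r$.

For each $w\in T$, we have $[\xi]^d\not\subset\Delta_w$ and
$\Delta\setminus\Delta_w\subset[s_w]^d\setminus[R]^d$. Hence $\xi$ has at least
$d$ points in $s_w$, and at least one point in $s_w\setminus R$. Count $d$ points
for one $w$ and one point for each of the others. This gives
$r\geq d+\card{T}-1=r'$, a contradiction.
\end{proof}

\subsection{Dyadicity}
A subalgebra $D$ of $C$ is \emph{regular} if each nonzero $u\in C$ has a
\emph{reduction}: a nonzero $c\in D$ such that every $w\in D$ meeting $c$ also
meets $u$. We use a theorem of Shapiro, in the form given by Bandlow's
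characterization of Cohen algebras (see the introduction of \cite{ks}, or
\cite[Ch.~5]{hs}):
\begin{quote}
Every subalgebra $C$ of a free Boolean algebra has a club $\mc{D}$ of countable
subalgebras such that the union of any subfamily of $\mc{D}$ generates a regular
subalgebra of $C$.
\end{quote}
The next proof adapts that of \cite[Thm.~2.13]{mil} from $\ka$-subalgebras to
regular subalgebras. For triangle-free graphs the conclusion also follows from
Shapiro's theorem and Golshani's result \cite{golshani} that the corresponding
forcing is not Cohen.

\begin{lem}
If $2\leq d<r<\om$ and $\lm\geq\aleph_d$, then $X_{\lm,d,r}$ is not dyadic.
\end{lem}
\begin{proof}
Otherwise its clopen algebra $C$ embeds in a free algebra, and so has a club
$\mc{D}$ as above. By Lemma~\ref{position}, take countable models $M_i$
containing $C$ and $\mc{D}$, and $\gm_i<\lm$, for $i<d$, with $\gm_i\in M_j$ iff
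$i\neq j$. Let $W=\bigcup_i[\lm\cap M_i]^d$ and $e=\{\gm_i:i<d\}\notin W$. Each
$C\cap M_i$ is in $\mc{D}$, so $C(W)$ is regular. We show that $e$, as an element
of $C$, has no reduction.

Let $0\neq c\in C(W)$. Choose a finite $s\supset e$ with $c\in C(W\cap[s]^d)$,
and a point $\Gamma\in c$ with $\Gamma\subset W\cap[s]^d$. Choose
$z\subset\om\setminus s$ of size $r-d$, and let
$\Lambda=[e\cup z]^d\setminus\{e\}$. Each member of $\Lambda$ omits some $\gm_i$,
so $\Lambda\subset W$. Thus $w=\bigwedge\Lambda\in C(W)$, and $w\wedge e=0$.

It remains to check that $w$ meets $c$. The hypergraph $\Gamma\cup\Lambda$ agrees
with $\Gamma$ on $[s]^d$, so any $r$-clique in it must meet $z$. All edges
meeting $z$ are subsets of $e\cup z$. Since $d\geq2$, the clique would have to be
$e\cup z$, but the edge $e$ is missing. So $\Gamma\cup\Lambda$ is a point of
$c\wedge w$.
\end{proof}

\section{Questions}\label{secquestions}

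Corollary~\ref{exact} is exact only under assumptions on cardinal arithmetic, and
we have not been able to remove them.

\begin{question}
Let $\ka$ be uncountable and regular. Does ZFC prove that \pW{n} implies \pG{n}
for all $n$ and all Boolean algebras iff $\AP(\ka,\nu)$ holds for all regular
$\nu>\ka$?
\end{question}

Theorem~\ref{hyper} leaves open Question 5.2 of \cite{mil} for general families
of forbidden subhypergraphs. Its proof also does not distinguish clique sizes up
to forcing equivalence.

\begin{question}
Do the clopen algebras of $X_{\om_2,2,3}$ and $X_{\om_2,2,4}$ have isomorphic
completions?
\end{question}

\begin{thebibliography}{99}

\bibitem{fks} S.~Fuchino, S.~Koppelberg, and S.~Shelah, \emph{Partial orderings
with the weak Freese-Nation property}, Ann. Pure Appl. Logic \textbf{80} (1996),
35--54.

\bibitem{fs} S.~Fuchino and L.~Soukup, \emph{More set-theory around the weak
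Freese-Nation property}, Fund. Math. \textbf{154} (1997), 159--176.

\bibitem{geschke} S.~Geschke, \emph{On tightly $\kappa$-filtered Boolean
algebras}, Algebra Universalis \textbf{47} (2002), 69--93.

\bibitem{gk} T.~Gilton and J.~Krueger, \emph{A note on the eightfold way},
arXiv:1901.02940.

\bibitem{golshani} M.~Golshani, \emph{Cohen forcing with Fra\"iss\'e classes
beyond $\aleph_1$}, arXiv:2608.21801.

\bibitem{hjs} A.~Hajnal, I.~Juh\'asz, and S.~Shelah, \emph{Strongly almost
disjoint families}, Trans. Amer. Math. Soc. \textbf{295} (1986), 369--387.

\bibitem{hs} L.~Heindorf and L.~B.~Shapiro, \emph{Nearly Projective Boolean
Algebras}, Lecture Notes in Math. 1596, Springer, 1994.

\bibitem{hhr} T.~Huuskonen, T.~Hyttinen, and M.~Rautila, \emph{On the
$\kappa$-cub game on $\lambda$ and $I[\lambda]$}, Arch. Math. Logic \textbf{38}
(1999), 549--557.

\bibitem{jl} H.~Jakob and M.~Levine, \emph{Failure of approachability at the
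successor of the first singular for any cofinality}, arXiv:2503.18898.

\bibitem{kkt} T.~Kania, A.~Kucharski, and S.~Turek, \emph{Characterising
projective and weakly projective Boolean algebras by coherent Freese--Nation
separations}, arXiv:2606.09580.

\bibitem{ks} S.~Koppelberg and S.~Shelah, \emph{Subalgebras of Cohen algebras
need not be Cohen}, arXiv:math/9610227.

\bibitem{msfn} D.~Milovich, \emph{On the strong Freese-Nation property},
arXiv:1412.7443.

\bibitem{mil} D.~Milovich, \emph{Team games, hypergraph spaces, and projective
Boolean algebras}, arXiv:1607.07944, revision of February 2022.

\bibitem{shelah} S.~Shelah, \emph{On successors of singular cardinals}, Logic
Colloquium '78, North-Holland, 1979, 357--380.

\end{thebibliography}

\end{document}
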